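\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf 1}
\newcommand{\fe}{\vartriangleleft}

\begin{document}

\title{A colouring proof of Jin's theorem in amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Nasso and Lupini proved that if $A$ and $B$ have positive Banach densities
$\alpha$ and $\beta$ in an amenable group, then $FAB$ is thick for some $F$
with $|F|\le 1/(\alpha\beta)$. We prove their theorem, in its full relative
form and for groups of any cardinality, in two short steps that use only
finite additivity and left invariance. Earlier proofs of this bound first
translate $B^{-1}$ so that it has a large intersection with $A$. We avoid
that step altogether. The argument also improves the bound and applies to left
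amenable semigroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. For finite $H\subseteq G$ and $\varepsilon>0$, a
nonempty finite set $K\subseteq G$ is \emph{$(H,\varepsilon)$-invariant} if
$|hK\triangle K|<\varepsilon|K|$ for all $h\in H$. The group is
\emph{amenable} if such sets exist for every $(H,\varepsilon)$. The
\emph{Banach density} $d(A)$ of $A\subseteq G$ is then the supremum of the
numbers $c$ such that, for every $(H,\varepsilon)$, some
$(H,\varepsilon)$-invariant $K$ has $|A\cap K|\ge c|K|$.

Write $X\fe Y$ if for every finite $H\subseteq X$ there is $t\in G$ with
$Ht\subseteq Y$. The set $Y$ is \emph{thick} if $G\fe Y$. It is
\emph{piecewise $k$-syndetic} if $FY$ is thick for some $F$ with $|F|\le k$.

\begin{theorem}[Di Nasso--Lupini {\cite[Theorem 3.4]{DL}}]\label{main}
Let $G$ be an amenable group of any cardinality, and let $A,B\subseteq G$ have
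$d(A)=\alpha>0$ and $d(B)=\beta>0$. Whenever $w\in X\subseteq G$, there is a
set $F$ with
\[
 w\in F\subseteq X,\qquad |F|\le\frac1{\alpha\beta},\qquad X\fe FAB.
\]
In particular, taking $X=G$, the set $AB$ is piecewise
$\lfloor 1/(\alpha\beta)\rfloor$-syndetic.
\end{theorem}

In \cite{DL} the set $X$ is assumed infinite, which is not needed.

\subsection*{Previous results and proofs}
Jin \cite{J} proved that the sum of two sets of integers of positive Banach
density is piecewise syndetic. Beiglb\"ock, Bergelson and Fish \cite{BBF}
extended this to countable amenable groups. They show that $d(FA)$ can be made
close to $1$, and that $SB$ is thick when $d(S)+d(B)>1$. Banakh \cite{Ba}
follows the same route in arbitrary amenable groups. This route does not give
Theorem~\ref{main}, since even $XA$ may have small density.

The bound $1/(\alpha\beta)$ is due to Di Nasso \cite{D1} for $\mathbb Z$ and
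to \cite{DL} in general. For countable $G$ and $X=G$, it was improved to
$1/(\alpha\beta)-1/\beta+1$ in \cite{six}. Bj\"orklund and Fish \cite{BF}
proved a version for Bohr sets.

The shortest proofs I know that yield the bound all have two stages. First one
\emph{aligns} the sets, finding a generalised translate of $B^{-1}$ that meets
$A$ in a set $C$ of density at least $\alpha\beta$. Then one packs disjoint
translates of $C$ and transfers the resulting information about $CC^{-1}$ to
$AB$. Ordinary translates do not suffice for alignment, and this is where most
of the work lies.
\begin{itemize}
\item Di Nasso and Lupini \cite{DL} translate by a nonstandard element. They
use a saturated model and two hyperfinite F\o lner sets, the second almost
invariant under the inverses of the elements of the first. The book \cite{DGL}
presents this method for $\mathbb Z$.
\item Beiglb\"ock \cite{Be} treats the countable case by translating by an
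ultrafilter. He finds it by representing an invariant mean as a Borel measure
on the Stone--\v Cech compactification and applying Fatou's lemma. The bound
is implicit in his proof.
\item Di Nasso's elementary proof for $\mathbb Z$ \cite{D2} aligns finite
pieces at scales $n$ and $n^2$. It then makes a nested selection of scales to
find one $F$ that works for arbitrarily long intervals.
\end{itemize}

\subsection*{What is new}
The proof in Section~\ref{proof} has no alignment stage, and no set $C$ or
$CC^{-1}$ appears. We choose $F$ by looking only at translates of $A$. If $F$
fails, the failure defines a finite colouring of $G$. Because there are only
finitely many colours, we can measure $A$ and $B$ with two unrelated invariant
means and never exchange two limits or two integrals. This is
Lemma~\ref{key}.

The only preliminary is that Banach density is attained by an invariant mean.
That standard fact is also the starting point of \cite{Be}; we include its
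proof. Section~\ref{more} shows that even it can be avoided, and derives the
semigroup version and better bounds. Nothing after Section~\ref{proof} is
needed for Theorem~\ref{main}.

\section{The proof}\label{proof}

An \emph{invariant mean} is a finitely additive probability measure $\mu$,
defined on all subsets of $G$, with $\mu(gE)=\mu(E)$ for all $g$ and $E$. We
integrate only functions with finitely many values, so integrals are finite
sums.

Every $A\subseteq G$ has an invariant mean $\mu$ with $\mu(A)=d(A)$. Indeed,
for each $(H,\varepsilon)$ choose an $(H,\varepsilon)$-invariant $K$ with
$|A\cap K|\ge(d(A)-\varepsilon)|K|$. As $H$ increases and $\varepsilon\to0$,
the measures $E\mapsto|E\cap K|/|K|$ have a cluster point $\mu$ in the compact
space $[0,1]^{\mathcal P(G)}$. It is an invariant mean with $\mu(A)\ge d(A)$,
and $\mu(A)\le d(A)$ by the definition of $d$.

\begin{lemma}\label{key}
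Let $\mu,\nu$ be invariant means, and let $A,B,S,X\subseteq G$. If
\[
 \mu(xA\setminus S)<\mu(A)\,\nu(B)\qquad\text{for all }x\in X,
\]
then $X\fe SB$.
\end{lemma}

\begin{proof}
Suppose that a finite $H\subseteq X$ has no right translate inside $SB$.
Colour each $t\in G$ with some $h\in H$ such that $ht\notin SB$. Let $T_h$ be
the set of elements of colour $h$, and let $A_h=\{a\in A: ha\notin S\}$.

Let $a\in A$. If an element $ab$ of $aB$ has colour $h$, then $hab\notin SB$,
so $a\in A_h$. Thus $aB$ is covered by those $T_h$ for which $a\in A_h$. Since
$\nu(aB)=\nu(B)$, we get
\begin{equation}\label{pointwise}
 \nu(B)\,\one_A\le\sum_{h\in H}\nu(T_h)\,\one_{A_h}.
\end{equation}
Integrate with respect to $\mu$. As $\sum_h\nu(T_h)=1$ and
$hA_h=hA\setminus S$, this gives
\[
 \mu(A)\,\nu(B)\le\max_{h\in H}\mu(A_h)=\max_{h\in H}\mu(hA\setminus S),
\]
contrary to the hypothesis.
\end{proof}

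\begin{proof}[Proof of Theorem~\ref{main}]
Take invariant means with $\mu(A)=\alpha$ and $\nu(B)=\beta$. Consider the
finite sets $F$ with
\[
 w\in F\subseteq X\qquad\text{and}\qquad\mu(FA)\ge\alpha\beta\,|F|.
\]
The set $\{w\}$ is one of them, and all have $|F|\le1/(\alpha\beta)$. Choose a
largest one. Then $\mu(xA\setminus FA)<\alpha\beta$ for every $x\in X$, since
otherwise $F\cup\{x\}$ would be a larger one. Lemma~\ref{key} with $S=FA$
gives $X\fe FAB$.
\end{proof}

The maximal choice of $F$ is a familiar device. It is the packing argument for
the syndeticity of difference sets (see the introduction of \cite{Be}), with
overlaps allowed as in the covering lemma of Green and Ruzsa \cite{GR}. The
case $A=X=G$ of Lemma~\ref{key} recovers the thickness criterion of
\cite[Lemma 3.1]{BBF}:
\begin{equation}\label{thick}
 \mu(S)+\nu(B)>1\quad\Longrightarrow\quad SB\text{ is thick}.
\end{equation}

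\section{What else the argument gives}\label{more}

\subsection*{One set $F$ works for every $B$}
The choice of $F$ used only $A$, $X$, $w$ and the number $\beta$. By
Lemma~\ref{key}, the same $F$ satisfies $X\fe FAB$ for every $B$ with
$d(B)\ge\beta$.

\subsection*{Semigroups}
The proof uses neither inverses nor cancellation. A left invariant mean on a
semigroup satisfies $\mu(\{t:gt\in E\})=\mu(E)$, and hence
$\mu(gE)\ge\mu(E)$. This inequality suffices for our three uses of invariance:
\[
 \nu(aB)\ge\nu(B),\qquad \mu(hA_h)\ge\mu(A_h),\qquad \mu(wA)\ge\mu(A).
\]
So a set $F$ as in Theorem~\ref{main} exists in any semigroup that has left
invariant means with $\mu(A)=\alpha>0$ and $\nu(B)=\beta>0$.

\subsection*{A version without means}
For comparison with \cite{D2}, here is the same proof using only counting and
limits of real numbers. Let $G$ be countable; in general, replace sequences by
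nets. Take normalised counting measures $\mu_n,\nu_n$ on two F\o lner
sequences (intervals, if $G=\mathbb Z$) with $\mu_n(A)\to\alpha$ and
$\nu_n(B)\to\beta$. Choose $F$ as above, with $\bar\mu=\limsup_n\mu_n$ in
place of $\mu$.

If $X\fe FAB$ fails, define $H$, $T_h$ and $A_h$ as in Lemma~\ref{key}, with
$S=FA$. Let $(p_h)$ be a cluster point of the probability vectors
$(\nu_n(T_h))_{h\in H}$. Since $\nu_n(aB)\to\beta$ for each $a$, the proof of
\eqref{pointwise} gives $\beta\one_A\le\sum_hp_h\one_{A_h}$. Averaging with
respect to $\mu_n$ yields
\[
 \max_{h\in H}\mu_n(FA\cup hA)\ge\mu_n(FA)+\alpha\beta-o(1).
\]
As $H$ is finite, some $h\in H$ has
$\bar\mu(FA\cup hA)\ge\bar\mu(FA)+\alpha\beta$. This contradicts the choice
of $F$.

\subsection*{Better bounds}
Di Nasso and Lupini ask whether $1/(\alpha\beta)$ is optimal. Part (a) below
sharpens the improvement in \cite{six} and holds in the full generality of
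Theorem~\ref{main}. Part (b) combines \eqref{thick} with the classical greedy
covering argument (compare \cite{L}). It is a quantitative form of the route
of \cite{BBF}.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] One can take
$|F|\le1+\bigl(\frac1\alpha-1\bigr)\bigl(\frac1\beta-1\bigr)$.
\item[(b)] If $k$ is a positive integer with $(1-\alpha)^k<\beta$, then $FAB$
is thick for some $F\subseteq G$ with $|F|\le k$. In particular,
$k=1+\lfloor\alpha^{-1}\ln(1/\beta)\rfloor$ suffices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu,\nu$ be as in the proof of Theorem~\ref{main}.

(a) Put $k=1+\lfloor(1-\alpha)(1-\beta)/(\alpha\beta)\rfloor$, so that
$(k-1)\alpha\beta>1-\alpha-\beta$. Choose a largest $F$ subject to
\[
 w\in F\subseteq X,\qquad |F|\le k,\qquad
 \mu(FA)\ge\alpha+(|F|-1)\alpha\beta.
\]
If $|F|<k$, then Lemma~\ref{key} applies as before. If $|F|=k$, then
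$\mu(FA)>1-\beta$, and $FAB$ is thick by \eqref{thick}.

(b) Let $\delta>\alpha$. Right translates of an $(H,\varepsilon)$-invariant
set are again $(H,\varepsilon)$-invariant. So by the definition of $d(A)$
there is a nonempty finite $K$ with $|A\cap Kt|\le\delta|K|$ for all $t$.
Equivalently, $\sum_{g\in K^{-1}}\one_{gA}\le\delta|K|$. Integrating over any
set $S$, we find $g$ with $\mu(S\cap gA)\le\delta\mu(S)$. Letting
$\delta\downarrow\alpha$ gives
\[
 \sup_{g\in G}\mu(S\cup gA)\ge\alpha+(1-\alpha)\mu(S).
\]
By induction, $\sup_{|F|\le k}\mu(FA)\ge1-(1-\alpha)^k$. This exceeds
$1-\beta$, so \eqref{thick} applies to some $FA$ with $|F|\le k$. The last
assertion follows from $1-\alpha\le e^{-\alpha}$.
\end{proof}

\appendix
\section{The companion result for countable groups}

The paper \cite{DL} contains a second, independent result (Theorem 4.2),
proved there with Loeb measure and the pointwise ergodic theorem. For
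completeness we give a proof that needs neither. It is Beiglb\"ock's Fatou
argument \cite{Be} in probabilistic form, and I claim no novelty for it.

\begin{proposition}
Let $A_1,\dots,A_n$ be subsets of a countable amenable group $G$. There is
$R\subseteq G$ with $d(R)\ge\prod_i d(A_i)$ and $R\fe A_i$ for all $i$. In
particular, $RR^{-1}\subseteq\bigcap_iA_iA_i^{-1}$.
\end{proposition}

\begin{proof}
Take invariant means with $\mu_i(A_i)=d(A_i)$. Kolmogorov's extension theorem
gives independent random sets $R_i\subseteq G$ such that, for all finite
$J\subseteq H\subseteq G$,
\[
 \mathbb P(H\cap R_i=J)=\mu_i(\{t:H\cap A_it^{-1}=J\}).
\]
If $H$ has no right translate in $A_i$, then $\mathbb P(H\subseteq R_i)=0$.
There are countably many finite $H$, so almost surely $R=\bigcap_iR_i$
satisfies $R\fe A_i$ for all $i$.

Each $g\in G$ lies in $R$ with probability
$\gamma=\prod_i\mu_i(g^{-1}A_i)=\prod_id(A_i)$. For a F\o lner sequence
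$(K_m)$, Fatou's lemma gives
$\mathbb E\limsup_m|R\cap K_m|/|K_m|\ge\gamma$. Hence this upper limit, and
with it $d(R)$, is at least $\gamma$ with positive probability. Finally, if
$\{r,s\}t\subseteq A_i$, then $rs^{-1}=(rt)(st)^{-1}\in A_iA_i^{-1}$.
\end{proof}

\end{document}
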